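\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf{U}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Zv}{\Z[v,v^{-1}]}
\newcommand{\ps}{\tilde{\psi}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\lr}[1]{{}_{#1}r}
\newcommand{\h}{\operatorname{h}}

\begin{document}

\title[The Integral PBW Theorem of Type $A_2^{(2)}$]
{A Short Proof of the Integral PBW Theorem\\
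for the Quantum Affine Algebra of Type $A_2^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akasaka's integral PBW basis and integral crystal basis of type $A_2^{(2)}$
are obtained from tensor powers of a three-dimensional module,
without computing commutation relations between root vectors.
\end{abstract}
\maketitle

\section{Introduction}

Let $\U^+$ be the positive part of a quantum affine algebra and let
$\U^+_\Z$ be its divided power form. The braid group supplies root vectors
in $\U_\Z^+$ for the real roots. To obtain a PBW basis of $\U_\Z^+$ that
agrees with the canonical basis at $q=\infty$, one must also find the right
elements for the imaginary roots.

Over the field of rational functions, PBW bases are due to Damiani
\cite{Da1}, \cite{Da2} and Beck \cite{B}. The integral problem was solved by
Beck, Chari and Pressley \cite{BCP} in the simply-laced types and by Akasaka
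\cite{A} in type $A_2^{(2)}$. Akasaka's proof rests on a long series of
commutation relations, ending with the full PBW expansion of
$e_0^{(s)}e_1^{(r)}$.

Beck and Nakajima \cite{BN} extended these results to all affine types.
They derive integrality from the canonical basis and Kashiwara's extremal
weight modules. They also use these modules to determine the signs at
$q=\infty$, noting that the sign argument of \cite{BCP} needs a positivity
theorem available only in symmetric types. Other approaches to the
non-simply-laced types go through folding \cite{SZ}, \cite{MSZ} or
Hall algebras \cite{XX}.

Our aim is a short proof of Akasaka's theorems, for his root vectors and
with the signs included. We quote only general results of Lusztig that hold
for every symmetrizable Cartan matrix, the root multiplicities of
$A_2^{(2)}$, and basic facts on symmetric functions. The Drinfeld
relations and the theory of extremal weight modules are not needed.

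We now state the theorems. Let $\al_0$ and $\al_1$ be the long and the short
simple root, let $\de=\al_0+2\al_1$, and put $v=q^{1/2}$ and
$[n]=(v^n-v^{-n})/(v-v^{-1})$. With Lusztig's automorphisms $T_0,T_1$ and
$T=T_0T_1$, the real root vectors are
\begin{align*}
E_{n\de+\al_1}&=T^{-n}(e_1),& E_{(2n+2)\de-\al_0}&=T^{-n}T_1^{-1}(e_0),\\
E_{2n\de+\al_0}&=T^{n}(e_0),& E_{(n+1)\de-\al_1}&=T^{n}T_0(e_1)
\qquad(n\geq0).
\end{align*}
We write $\E_{\bc_+}$ and $\E_{\bc_-}$ for the finite ordered products of
divided powers
\[
\E_{\bc_+}=E_{\al_1}^{(c_1)}E_{2\de-\al_0}^{(c_2)}E_{\de+\al_1}^{(c_3)}\cdots,
\qquad
\E_{\bc_-}=\cdots E_{2\de+\al_0}^{(c_{-2})}E_{\de-\al_1}^{(c_{-1})}
E_{\al_0}^{(c_0)}.
\]

\begin{defn}\label{def-P}
Put $P_0=1$ and, for $n\geq1$,
\begin{align*}
\ps_n&=E_{\de-\al_1}E_{(n-1)\de+\al_1}-q^{-1}E_{(n-1)\de+\al_1}E_{\de-\al_1},\\
P_n&=[2n]^{-1}\sum_{k=0}^{n-1}q^{-k}P_k\ps_{n-k}.
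\end{align*}
For a partition $\la$, put $\ps_\la=\ps_{\la_1}\ps_{\la_2}\cdots$ and
$P_\la=P_{\la_1}P_{\la_2}\cdots$.
\end{defn}

\begin{thm}\label{thm-1}
The $\ps_n$ commute and are algebraically independent. The elements
$\E_{\bc_+}\ps_\la\E_{\bc_-}$ form a $\Q(v)$-basis of $\U^+$.
\end{thm}

\begin{thm}\label{thm-2}
The $P_n$ lie in $\U_\Z^+$. The elements $\E_{\bc_+}P_\la\E_{\bc_-}$ form a
$\Zv$-basis of $\U^+_\Z$.
\end{thm}

Put $\bS_\la=\det(P_{\la_i-i+j})$, where $P_n=0$ for $n<0$. Let $\B$ be the
canonical basis of $\U^+$ and $L$ its $\Z[v^{-1}]$-span. Let
$\A=\Q(v)\cap\Z[[v^{-1}]]$. A family in $\U^+$ is called
\emph{quasi-orthonormal} if its Gram matrix for the standard inner product
is congruent to the identity modulo $v^{-1}\A$.

\begin{thm}\label{thm-3}
The elements $\E_{\bc_+}\bS_\la\E_{\bc_-}$ form a quasi-orthonormal
$\Zv$-basis $B$ of $\U_\Z^+$. It is an integral crystal basis: $B$ is a
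$\Z[v^{-1}]$-basis of $L$, and $B$ and $\B$ have the same image in
$L/v^{-1}L$.
\end{thm}

The proof runs as follows. Removing the real root vectors from $\U^+$ leaves
a subalgebra $\cP$, whose dimensions are the partition numbers. The
orthogonal projection $p_n$ of $e_0^{(n)}e_1^{(2n)}$ to $\cP$ is integral by
construction. On the lowest vector of a tensor product of three-dimensional
modules it acts as an elementary symmetric polynomial. Counting dimensions
then identifies $\cP$, together with its integral form, with the ring of
symmetric functions. The recursion in Definition \ref{def-P} comes from
applying one skew derivation to $e_0^{(n)}e_1^{(2n+1)}$, so $p_n=P_n$.
Finally, the signs are positive because Kostka numbers are nonnegative.

Several ingredients have earlier sources. The space $\cP$ and its
orthogonality properties are Lusztig's \cite[40.2]{L}. The tensor
decomposition attached to a Weyl group element is due to Kimura \cite{Ki}
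and Tanisaki \cite{T}; we include a short proof of the version we need.
That $P_n$ is the purely imaginary term of $e_0^{(n)}e_1^{(2n)}$ is an
outcome of the computations in \cite{A}, and of \cite{BCP} in the analogous
case $A_1^{(1)}$, which McGerty \cite{Mc} interpreted through the Kronecker
quiver. We take this property as the starting point. Imaginary root vectors
act by symmetric polynomials on tensor products of level zero modules in
\cite{N} and \cite{BN}; here that action is used to establish their basic
properties. Our functional $\chi$ is a case of Feigin's homomorphism
\cite{Be}, used much like the integration map in \cite{R}. The comparison
of inner products through the coproduct follows \cite{BCP} and \cite{A}.
The leading exponents used for the signs are the string data of \cite{K2};
compare the extremal words of \cite{Kl} and the Gelfand--Graev words of
\cite{KM}.

Section 2 lists the quoted results. Section 3 splits off the real root
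vectors, and Section 4 determines $\cP$. Section 5 identifies the $P_n$ and
proves Theorems \ref{thm-1} and \ref{thm-2}. Sections 6 and 7 treat the
inner product and the signs, and prove Theorem \ref{thm-3}. Appendix A
recovers the convexity properties recorded in \cite{A}.

\section{Notation}

On $Q=\Z\al_0\oplus\Z\al_1$ define the \emph{height} by $\h(n\de+m\al_1)=m$,
and put $(\mu,\nu)=\h(\mu)\h(\nu)$. Thus $\h(\al_0)=-2$, $a_{01}=-1$ and
$a_{10}=-4$. Put $q_0=q^2$ and $q_1=v$.

Let $\U$ be the associated quantized enveloping algebra over $\Q(v)$, with
generators $e_i,f_i,k_i^{\pm1}$ $(i=0,1)$ and triangular decompositions
$\U\cong\U^-\otimes\U^0\otimes\U^+\cong\U^+\otimes\U^0\otimes\U^-$
\cite[Ch.~3]{L}. We have $k_ie_jk_i^{-1}=q^{(\al_i,\al_j)}e_j$ and
$\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$. The algebra
$\U^+=\bigoplus_\nu\U^+_\nu$ is defined by two Serre relations, of weights
$2\al_0+\al_1$ and $\al_0+5\al_1$. For homogeneous $x$ we write $|x|$ for
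the weight and $\h(x)=\h(|x|)$.

The $\Zv$-algebra $\U_\Z$ is generated by the $e_i^{(n)},f_i^{(n)}$ and
$k_i^{\pm1}$. Its subalgebra $\U^+_\Z=\U_\Z\cap\U^+$ is generated by the
$e_i^{(n)}$.

Give $\U^+\otimes\U^+$ the product
$(x\otimes y)(x'\otimes y')=q^{(|y|,|x'|)}xx'\otimes yy'$. Let
$r:\U^+\to\U^+\otimes\U^+$ be the homomorphism with
$r(e_i^{(n)})=\sum_{a+c=n}q_i^{ac}e_i^{(a)}\otimes e_i^{(c)}$. Then
\begin{equation}\label{eq-r}
r(e_0^{(m)}e_1^{(n)})=\sum_{a+c=m,\ b+d=n}v^{4ac+bd-4bc}\,
e_0^{(a)}e_1^{(b)}\otimes e_0^{(c)}e_1^{(d)}.
\end{equation}
If $r(x)=\sum x'\otimes x''$, then $\Delta(x)=\sum x'k_{|x''|}\otimes x''$,
where $k_{m\al_0+n\al_1}=k_0^mk_1^n$ \cite[3.1.5]{L}.

The skew derivations $r_i$ and $\lr{i}$ of $\U^+$ send $e_j$ to $\de_{ij}$
and satisfy
\begin{align*}
r_i(xy)&=q^{(\al_i,|y|)}r_i(x)y+xr_i(y),\\
\lr{i}(xy)&=\lr{i}(x)y+q^{(\al_i,|x|)}x\,\lr{i}(y).
\end{align*}
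Both send $e_i^{(n)}$ to $q_i^{n-1}e_i^{(n-1)}$, so they preserve $\U_\Z^+$.
By \cite[3.1.6]{L},
\begin{equation}\label{eq-f}
xf_i-f_ix=\frac{r_i(x)k_i-k_i^{-1}\,\lr{i}(x)}{q_i-q_i^{-1}}
\qquad(x\in\U^+).
\end{equation}
The inner product on $\U^+$ \cite[1.2]{L} is symmetric and makes distinct
weight spaces orthogonal. It satisfies $(1,1)=1$,
$(e_i,e_i)=(1-q_i^{-2})^{-1}$, $(x,yz)=(r(x),y\otimes z)$, and
\[
(e_ix,y)=(e_i,e_i)(x,\lr{i}(y)),\qquad (xe_i,y)=(e_i,e_i)(x,r_i(y)).
\]
Between scalars, $\equiv$ denotes congruence modulo $v^{-1}\A$.

Let $T_i$ be the automorphism $T''_{i,1}$ of \cite[37.1.3]{L}. It satisfies
$T_i(\U_\Z)=\U_\Z$, $T_i(e_i)=-f_ik_i$ and $T_i^{-1}(e_i)=-k_i^{-1}f_i$.
The next three propositions are quoted.

\begin{prop}\label{prop-braid}
\begin{enumerate}
\item \cite[40.1.2]{L} If $j_1,\dots,j_m,j$ alternate between $0$ and $1$,
then $T_{j_1}\cdots T_{j_m}$ and $T_{j_1}^{-1}\cdots T_{j_m}^{-1}$ send
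$e_j$ into $\U^+$ and $f_j$ into $\U^-$.
\item \cite[38.1.6, 38.2.1]{L} We have $\ker\lr{i}=\U^+\cap T_i^{-1}(\U^+)$
and $\ker r_i=\U^+\cap T_i(\U^+)$. The bijection
$T_i:\ker\lr{i}\to\ker r_i$ is an isometry.
\item \cite[37.2.5]{L} If $i\neq j$ and $m,m',n\geq0$ satisfy
$m+m'=-a_{ij}n$, then
\begin{multline*}
T_i\Big(\sum_{k=0}^m(-1)^kq_i^{-k(m'+1)}e_i^{(k)}e_j^{(n)}e_i^{(m-k)}\Big)\\
=\sum_{k=0}^{m'}(-1)^kq_i^{-k(m+1)}e_i^{(m'-k)}e_j^{(n)}e_i^{(k)}.
\end{multline*}
\end{enumerate}
\end{prop}

\begin{prop}\label{prop-char}
\cite[33.1.3]{L}, \cite[Cor.~8.3]{Kac}
The character of $\U^+$ is $\prod_\al(1-e^\al)^{-1}$, where $\al$ runs once
through the weights of the real root vectors and the $n\de$ with $n\geq1$.
\end{prop}

\begin{prop}\label{prop-can}
\begin{enumerate}
\item \cite[14.2.3, 14.4.3]{L} The canonical basis $\B$ is a homogeneous
quasi-orthonormal $\Zv$-basis of $\U^+_\Z$ containing $1$.
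\item \cite[14.3.2, 14.4.3]{L}, \cite{K1} Each $e_i^n\U^+$ is spanned by a
subset of $\B$. Left multiplication by $e_i^{(n)}$ gives a bijection
between the resulting bases of $\U^+/e_i\U^+$ and
$e_i^n\U^+/e_i^{n+1}\U^+$. The same holds on the right.
\item \cite[Thm.~1.2]{L2} The map $T_i$ carries the nonzero orthogonal
projections of the elements of $\B$ to $\ker\lr{i}$ bijectively onto their
nonzero orthogonal projections to $\ker r_i$.
\end{enumerate}
\end{prop}

Let $\B^*=\{b^*\mid b\in\B\}$ be the dual basis of $\U^+$. By (2), the
spaces $\ker\lr{i}=(e_i\U^+)^\perp$ and $\ker r_i=(\U^+e_i)^\perp$ are
spanned by subsets of $\B^*$. These subsets are dual to the projected bases
in (3). As $T_i$ is an isometry,
\begin{equation}\label{eq-dual}
T_i(\B^*\cap\ker\lr{i})=\B^*\cap\ker r_i.
\end{equation}

We add two standard lemmas.

\begin{lem}\label{lem-squares}
Let $C$ be a quasi-orthonormal $\Zv$-basis of $\U_\Z^+$. Then $C$ is a
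$\Z[v^{-1}]$-basis of $L$. If $x\in\U_\Z^+$ and $(x,x)\equiv1$, then
$x\in\pm\B+v^{-1}L$. Moreover, $(x,x)\neq0$ for all nonzero $x\in\U^+$.
\end{lem}
\begin{proof}
Let $v^d$ be the highest power of $v$ in the $C$-coordinates of a nonzero
$x\in\U_\Z^+$, and let $n_c\in\Z$ $(c\in C)$ be its coefficients. Then
$v^{-2d}(x,x)\equiv\sum n_c^2>0$. So the $\Z[v^{-1}]$-span of $C$ is
$\{x\in\U_\Z^+\mid(x,x)\in\A\}$, whatever $C$ is. Taking $C=\B$ gives all
the assertions.
\end{proof}

\begin{lem}\label{lem-one}
Every $x\in\U^+$ is uniquely a sum $\sum_ne_i^{(n)}x_n$ with
$x_n\in\ker\lr{i}$. If $x\in\U_\Z^+$, then all $x_n\in\U_\Z^+$. For
$y,z\in\ker\lr{i}$,
\[
(e_i^{(m)}y,e_i^{(n)}z)=\de_{mn}\,(y,z)\prod_{k=1}^n(1-q_i^{-2k})^{-1}.
\]
The same holds for sums $\sum_nx_ne_i^{(n)}$ with $x_n\in\ker r_i$.
\end{lem}
\begin{proof}
For $y\in\ker\lr{i}$ we have $\lr{i}(e_i^{(n)}y)=q_i^{n-1}e_i^{(n-1)}y$.
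This gives the inner product formula and uniqueness. If
$(\lr{i})^{n+1}x=0$, put $x_n=q_i^{-n(n-1)/2}(\lr{i})^nx$. Then
$(\lr{i})^n$ kills $x-e_i^{(n)}x_n$, and induction on $n$ gives existence
and integrality.
\end{proof}

\section{Real Root Vectors}

For $s\in\Z$ let $i_s\in\{0,1\}$ be the parity of $s$. Define automorphisms
$\tau_s$ $(s\in\Z)$ by $\tau_0=1$ and $\tau_s=\tau_{s-1}T_{i_s}^{-1}$.
Then $T\tau_s=\tau_{s-2}$.

\begin{defn}
For integers $s\leq t$, put
\begin{gather*}
X_s=\tau_{s-1}(e_{i_s}),\qquad Y_s=\tau_s(e_{i_s}),\qquad
\U[s]=\tau_s(\U^+),\\
\U[s,t]=\bigcap_{s\leq j\leq t}\U[j],\qquad \cP=\bigcap_{j\in\Z}\U[j].
\end{gather*}
\end{defn}

These spaces are graded subalgebras of $\U$, and $T(\cP)=\cP$. We have
\[
\E_{\bc_+}=X_1^{(c_1)}X_2^{(c_2)}\cdots,\qquad
\E_{\bc_-}=\cdots Y_{-1}^{(c_{-1})}Y_0^{(c_0)},
\]
and
\begin{equation}\label{eq-wt}
|X_s|=-|Y_s|=(2-i_s)\Big(\al_1+\frac{s-1}{2}\,\de\Big).
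\end{equation}
By Proposition \ref{prop-braid} (1),
\begin{equation}\label{eq-in}
X_s\in\U[j]\ \text{ for }j<s,\qquad Y_s\in\U[j]\ \text{ for }j\geq s.
\end{equation}
Transport the inner product to $\U[s]$ by $\tau_s$. By Proposition
\ref{prop-braid} (2),
\[
\U[s-1,s]=\tau_{s-1}(\ker\lr{i_s})=\tau_s(\ker r_{i_s}),
\]
and the inner products of $\U[s-1]$ and $\U[s]$ agree on this space. So all
the $\U[j]$ with $s\leq j\leq t$ induce the same inner product on
$\U[s,t]$.

\begin{lem}\label{lem-step}
For $s<t$ there are orthogonal decompositions
\[
\U[s,t-1]=\bigoplus_{n\geq0}X_t^{(n)}\U[s,t],\qquad
\U[s+1,t]=\bigoplus_{n\geq0}\U[s,t]Y_{s+1}^{(n)}.
\]
They are restrictions of the decompositions of Lemma \ref{lem-one},
transported by $\tau_{t-1}$ and $\tau_{s+1}$ respectively.
\end{lem}
\begin{proof}
By \eqref{eq-in} and Lemma \ref{lem-one}, only the inclusions $\subset$ need
proof, and they hold for $t-s=1$. Let $t-s\geq2$, and put $R=\U[s+1,t-1]$,
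$X=X_t$, $Y=Y_{s+1}$. By induction on $t-s$, we have orthogonal
decompositions
\[
R=\U[s+1,t]\oplus XR=\U[s,t-1]\oplus RY.
\]
Hence the orthogonal complement of $XR+RY$ in $R$ is
$\U[s+1,t]\cap\U[s,t-1]=\U[s,t]$. The weight spaces are finite-dimensional
and contain no nonzero isotropic vector, so
\[
R=\U[s,t]+XR+RY.
\]
Substitute this equation into its term $XR$ repeatedly. A fixed weight
does not occur in $X^nR$ for large $n$, so $R=\sum_nX^n\U[s,t]+RY$.
The first summand lies in $\U[s,t-1]$, which meets $RY$ in zero. It is
therefore equal to $\U[s,t-1]$. The second decomposition follows in the
same way, with the roles of $X$ and $Y$ exchanged.
\end{proof}

\begin{prop}\label{prop-dec}
\begin{enumerate}
\item Every $x\in\U^+$ is uniquely a sum
$\sum_\bc\E_{\bc_+}x_\bc\E_{\bc_-}$ with $x_\bc\in\cP$, where
$\bc=(\bc_+,\bc_-)$. It lies in $\U_\Z^+$ if and only if all $x_\bc$ do.
\item For $s\leq0\leq t$, we have $x\in\U[s,t]$ if and only if this sum
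involves only the $X_j$ with $j>t$ and the $Y_j$ with $j\leq s$.
\item For $y,z\in\cP$,
\[
(\E_{\bc_+}y\E_{\bc_-},\E_{\bc'_+}z\E_{\bc'_-})
=\de_{\bc,\bc'}\,(y,z)\prod_{j\in\Z}\prod_{k=1}^{c_j}(1-q_{i_j}^{-2k})^{-1}.
\]
\item $\cP=\bigoplus_{n\geq0}\cP_n$, where $\cP_n=\cP\cap\U^+_{n\de}$, and
$\dim\cP_n$ is the number of partitions of $n$.
\end{enumerate}
\end{prop}
\begin{proof}
Start from $\U[s,t]$, in particular from $\U[0,0]=\U^+$, and enlarge the
interval step by step with Lemma \ref{lem-step}. In any finite set of
weights, $\U[-m,m]$ equals $\cP$ for large $m$, by finite-dimensionality.
So Lemma \ref{lem-one} gives (1)--(3). By (1) and Proposition
\ref{prop-char}, the character of $\cP$ is $\prod_{n\geq1}(1-e^{n\de})^{-1}$.
\end{proof}

\section{Construction of Basis I}

Let $\cH=\bigoplus_n\U^+_{n\de}$, and let $\pi:\cH\to\cP$ be the orthogonal
projection. By Proposition \ref{prop-dec}, $\pi(x)$ is the component of $x$
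with $\bc=0$, so $\pi$ sends $\cH\cap\U_\Z^+$ into $\U_\Z^+$. Let $\cI$ be
the left ideal of $\U^+$ generated by the homogeneous elements of negative
height. If $\E_{\bc_+}y\E_{\bc_-}$ has height zero, with $0\neq y\in\cP$ and
$\bc\neq0$, then $\bc_-\neq0$. Hence
\begin{equation}\label{eq-ker}
\ker\pi\subset\cI\cap\cH.
\end{equation}

\begin{defn}
Put $M_n=e_0^{(n)}e_1^{(2n)}$ and $p_n=\pi(M_n)\in\cP_n\cap\U_\Z^+$. For a
partition $\la$, put $M_\la=M_{\la_1}M_{\la_2}\cdots$ and
$p_\la=p_{\la_1}p_{\la_2}\cdots$.
\end{defn}

Let $V(z)$ be the free $\Q(v)[z]$-module with basis $u_{-1},u_0,u_1$. Put
$k_1u_m=q^mu_m$, $k_0u_m=q^{-2m}u_m$, and
\[
e_1u_{-1}=u_0,\qquad e_1u_0=[2]u_1,\qquad e_0u_1=zu_{-1},
\]
with $e_iu_m=0$ in the other cases. A word of height $l$ in $e_0,e_1$ shifts
the index $m$ by $l$. The Serre relations have heights $-3$ and $3$, so they
hold term by term. Thus $V(z)$ is a module over the bialgebra $\U^0\U^+$.

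Fix $N\geq1$ and consider $u=u_{-1}\otimes\cdots\otimes u_{-1}$ in
$V(z_1)\otimes\cdots\otimes V(z_N)$. It is the only basis vector whose
indices have the least possible sum. So $\cI u=0$, and the rule
$xu=\Phi(x)u$ defines an algebra homomorphism
\[
\Phi:\cH\longrightarrow\Q(v)[z_1,\dots,z_N].
\]
By \eqref{eq-ker}, $\Phi\circ\pi=\Phi$.

To compute $\Phi$, let $\phi(x)$ be the coefficient of $u_{-1}$ in
$xu_{-1}\in V(z)$, evaluated at $z=1$. The only words on which $\phi$ is
nonzero are the $(e_0e_1e_1)^m$ with $m\geq0$. For $\mu\in\Z_{\geq0}^N$,
let $\Phi_\mu(x)$ be the coefficient of $z^\mu$ in $\Phi(x)$. Let $r_\mu(x)$
be the component in $\U^+_{\mu_1\de}\otimes\cdots\otimes\U^+_{\mu_N\de}$ of
the image of $x$ under the iterate of $r$. Since $k_\de$ acts on $V(z)$ as
the identity,
\begin{equation}\label{eq-Phi}
\Phi_\mu(x)=\phi^{\otimes N}(r_\mu(x)).
\end{equation}

\begin{lem}\label{lem-Phi}
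\begin{enumerate}
\item $\Phi(\cH\cap\U_\Z^+)\subset\Zv[z_1,\dots,z_N]$.
\item $\Phi(p_n)=\Phi(M_n)$ is the $n$-th elementary symmetric polynomial
$\sigma_n$.
\end{enumerate}
\end{lem}
\begin{proof}
The $e_i^{(n)}$ preserve the $\Zv[z]$-span of the $u_m$, because
$e_1^{(2)}u_{-1}=u_1$. So $\phi(\U_\Z^+)\subset\Zv$. As $r$ also respects the
integral forms, \eqref{eq-Phi} gives (1).

The exponent in \eqref{eq-r} vanishes when $b=2a$ and $d=2c$. Hence
$r_\mu(M_n)=M_{\mu_1}\otimes\cdots\otimes M_{\mu_N}$ whenever
$\sum\mu_j=n$. Since $\phi(M_m)$ is $1$ for $m\leq1$ and $0$ for $m\geq2$,
we get (2).
\end{proof}

\begin{prop}\label{prop-sym}
\begin{enumerate}
\item For $N\geq n$, the map $\Phi$ is an isomorphism from $\cP_n$ onto the
space of homogeneous symmetric polynomials of degree $n$.
\item $\cP$ is the commutative polynomial ring $\Q(v)[p_1,p_2,\dots]$, and
$\cP\cap\U_\Z^+=\Zv[p_1,p_2,\dots]$.
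\item $\pi$ is an algebra homomorphism with kernel $\cI\cap\cH$.
\end{enumerate}
\end{prop}
\begin{proof}
As $\la$ runs through the partitions of $n\leq N$, the products
$\Phi(p_\la)=\sigma_{\la_1}\sigma_{\la_2}\cdots$ form a basis of the
homogeneous symmetric polynomials of degree $n$, over any commutative ring.
Their number is $\dim\cP_n$. So the $p_\la$ form a basis of $\cP_n$, and (1)
holds. If $x\in\cP_n\cap\U_\Z^+$, Lemma \ref{lem-Phi} (1) shows that its
coordinates in this basis lie in $\Zv$.

By (1), an identity in $\cP$ can be checked after applying $\Phi$ with $N$
large. This gives $p_mp_n=p_np_m$, $\pi(xy)=\pi(x)\pi(y)$ and
$\pi(\cI\cap\cH)=0$.
\end{proof}

Propositions \ref{prop-dec} (1) and \ref{prop-sym} (2) yield the following.

\begin{cor}\label{cor-basis}
The elements $\E_{\bc_+}p_\la\E_{\bc_-}$ form a $\Zv$-basis of $\U_\Z^+$.
\end{cor}

\section{Imaginary Root Vectors}

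We show next that $p_n=P_n$. Write $F_n=E_{n\de+\al_1}=X_{2n+1}$ and
$\xi_n=r_1(F_n)$, so that $\xi_0=1$. Define a linear functional $\chi$ on
$\U^+$ by
\[
\chi(x)=(x,e_0^{(m)}e_1^{(n)})\qquad\text{for }x\in\U^+_{m\al_0+n\al_1}.
\]
Then $p_n$ is the unique element of $\cP_n$ with $(x,p_n)=\chi(x)$ for all
$x\in\cP_n$.

\begin{lem}\label{lem-chi}
\begin{enumerate}
\item $\chi(xy)=q^{-k\h(x)}\chi(x)\chi(y)$ for homogeneous $x\in\U^+$ and
$y\in\U^+_{k\de}$.
\item $\chi(Tx)=\chi(x)$ for $x\in\U[0,2]$.
\item $\chi(F_n)=(e_1,e_1)$ for $n\geq0$, and $T$ is the identity on $\cP$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $c=k$ and $d=2k$ in \eqref{eq-r}. The exponent of $v$ becomes
$-2k(b-2a)$.

(2) Let $0\neq x\in\ker\lr{i}$ have weight $n\al_j+m\al_i$, where $j\neq i$.
Then $T_ix\in\ker r_i$ has weight $n\al_j+m'\al_i$ with $m+m'=-a_{ij}n$.
Proposition \ref{prop-braid} (3) provides an element
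\[
w\in e_j^{(n)}e_i^{(m)}+e_i\U^+\quad\text{with}\quad
T_iw\in e_i^{(m')}e_j^{(n)}+\U^+e_i.
\]
By Proposition \ref{prop-braid} (2), $w\in\ker\lr{i}$ and
\[
(x,e_j^{(n)}e_i^{(m)})=(x,w)=(T_ix,T_iw)=(T_ix,e_i^{(m')}e_j^{(n)}).
\]
For $x\in\U[0,2]$, apply this to $x$ with $i=1$ and then to $T_1x$ with
$i=0$.

(3) For $n\geq1$ we have $F_n\in\U[0,2]$ and $TF_n=F_{n-1}$, so
$\chi(F_n)=\chi(e_1)$. Next, $T$ preserves $\cP_n$, the inner product on it
and the restriction of $\chi$ to it. So $T$ fixes $p_n$, and the $p_n$
generate $\cP$.
\end{proof}

\begin{lem}\label{lem-psi}
For $n\geq1$ we have $\xi_n=(v-v^{-1})\ps_n\in\cP_n$.
\end{lem}
\begin{proof}
By definition, $\ps_n=Y_{-1}F_{n-1}-q^{-1}F_{n-1}Y_{-1}$. We have
$T^{-1}Y_{-1}=Y_1=-k_1^{-1}f_1$, and $\lr{1}(F_n)=0$ since
$F_n\in\U[0,1]$. Hence \eqref{eq-f} gives
\[
T^{-1}\ps_n=Y_1F_n-q^{-1}F_nY_1=k_1^{-1}(F_nf_1-f_1F_n)
=\frac{\xi_n}{v-v^{-1}}.
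\]
The second expression lies in $\U[1,2n]$ by \eqref{eq-in}, and the last lies
in $\U[0]$. So $\xi_n\in\U[0,2n]$.

Expand $\xi_n$ by Proposition \ref{prop-dec} (2). Its weight is
$n\al_0+2n\al_1$. For $j>2n$, the weight of $X_j$ contains the simple root
$\al_1$ more than $2n$ times, so no $X_j$ occurs. As $\xi_n$ has height
zero, no $Y_j$ occurs either. Thus $\xi_n\in\cP_n$, and $T\xi_n=\xi_n$ by
Lemma \ref{lem-chi} (3).
\end{proof}

\begin{prop}\label{prop-P}
For all $n\geq0$,
\begin{equation}\label{eq-rec}
q^np_n=\sum_{k=0}^nq^{-k}\xi_{n-k}p_k.
\end{equation}
Consequently $p_n=P_n$.
\end{prop}
\begin{proof}
Expand $e_0^{(n)}e_1^{(2n+1)}$, which has height $1$, by Proposition
\ref{prop-dec}. The terms with $\bc_-\neq0$ lie in $\cI$. In the other terms
$\E_{\bc_+}$ has height $1$, so they have the form $F_{n-k}y_k$ with
$y_k\in\cP_k$ and $0\leq k\leq n$. Pair the expansion with $F_{n-k}y$, where
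$y\in\cP_k$. By Proposition \ref{prop-dec} (3) and Lemma \ref{lem-chi},
\[
(e_1,e_1)(y,y_k)=\chi(F_{n-k}y)=q^{-k}(e_1,e_1)(y,p_k).
\]
Therefore
\[
e_0^{(n)}e_1^{(2n+1)}\in\sum_{k=0}^nq^{-k}F_{n-k}p_k+\cI.
\]
Apply $r_1$. The left side becomes $q^nM_n$. Since $r_1$ lowers the height,
the Leibniz rule gives $r_1(\cI)\subset\cI$ and
$r_1(F_{n-k}p_k)\in\xi_{n-k}p_k+\cI$. Applying $\pi$, we get \eqref{eq-rec}.

Move the term $k=n$ to the left and divide by $v-v^{-1}$. By Lemma
\ref{lem-psi} and the commutativity of $\cP$, the result is
$[2n]p_n=\sum_{k<n}q^{-k}p_k\ps_{n-k}$. This is the recursion that defines
$P_n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-1} and \ref{thm-2}]
Theorem \ref{thm-2} is now Corollary \ref{cor-basis}. By the recursion,
$\ps_n-[2n]P_n$ is a polynomial in $P_1,\dots,P_{n-1}$. So the $\ps_n$ are
also free generators of the polynomial ring $\cP$, and Theorem \ref{thm-1}
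follows from Proposition \ref{prop-dec} (1).
\end{proof}

\section{Inner Product}

\begin{lem}\label{lem-norm}
The scalars $g_n=(P_n,P_n)=\chi(P_n)$ satisfy $g_n\equiv1$.
\end{lem}
\begin{proof}
We have $(e_1,e_1)\chi(\xi_m)=(F_m,M_me_1)=[2m+1]\chi(F_m)$, so
$\chi(\xi_m)=[2m+1]$. By Lemma \ref{lem-chi} (1), $\chi$ is multiplicative
on $\cP$. Applying it to \eqref{eq-rec} gives, for $n\geq1$,
\[
(1-q^{-2n})g_n=\sum_{k=0}^{n-1}q^{-2k}
\big(1+q^{-1}+\cdots+q^{-2(n-k)}\big)g_k.
\]
Since $g_0=1$, the lemma follows by induction.
\end{proof}

\begin{prop}\label{prop-ortho}
The $\bS_\la$ are quasi-orthonormal, and $B$ is a quasi-orthonormal
$\Zv$-basis of $\U_\Z^+$.
\end{prop}
\begin{proof}
Let $x\in\cP$. By Proposition \ref{prop-sym} (3), $x$ is orthogonal to
$\cI$. So $r(x)$ has no component whose second factor has negative height.
It follows that the component $r^0(x)$ of $r(x)$ in $\cH\otimes\cH$ is
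multiplicative in $x\in\cP$. Thus
$D=(\pi\otimes\pi)r^0:\cP\to\cP\otimes\cP$ is an algebra homomorphism, and
$(Dx,y\otimes z)=(x,yz)$ for $x,y,z\in\cP$. The multiplicativity of $\chi$
on $\cP$ says that $D(P_n)=\sum_kP_k\otimes P_{n-k}$. Iterating $D$, we find
\[
(P_\la,P_\mu)=\sum_{(m_{ij})}\prod_j\Big(\prod_iP_{m_{ij}},P_{\mu_j}\Big)
=\sum_{(m_{ij})}\prod_{i,j}g_{m_{ij}},
\]
where $(m_{ij})$ runs through the matrices over $\Z_{\geq0}$ with row sums
$\la$ and column sums $\mu$.

By Lemma \ref{lem-norm}, this is congruent to the number of such matrices.
That number is the Hall inner product $\langle h_\la,h_\mu\rangle$ of
complete symmetric functions \cite[I.6]{M}. The Schur functions
$\det(h_{\la_i-i+j})$ form an orthonormal $\Z$-basis of
$\Z[h_1,h_2,\dots]$ \cite[I.3, I.4]{M}. Hence the $\bS_\la$ form a
quasi-orthonormal $\Z$-basis of $\Z[P_1,P_2,\dots]$. The assertion on $B$
follows from Theorem \ref{thm-2} and Proposition \ref{prop-dec} (3).
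\end{proof}

\section{Construction of Basis II}

Call an element \emph{positive} if it lies in $\B+v^{-1}L$. By Lemma
\ref{lem-squares} and Proposition \ref{prop-ortho}, each element of $B$ is
positive up to sign. It remains to determine the signs.

We use Proposition \ref{prop-can} (2) in the following form. Suppose that
$b_0\in\B\setminus e_i\U^+$ corresponds to
$b\in\B\cap e_i^n\U^+\setminus e_i^{n+1}\U^+$. Then for all $x\in\U^+$,
\begin{equation}\label{eq-string}
(b^*,e_i^{(n)}x)=(b_0^*,x),\qquad (b^*,e_i^{(m)}x)=0\quad(m>n).
\end{equation}

For a finitely supported sequence $\ba=(a_1,a_2,\dots)$ in $\Z_{\geq0}$, put
$e^{(\ba)}=e_0^{(a_1)}e_1^{(a_2)}e_0^{(a_3)}\cdots$. Order the sequences
lexicographically; this order is compatible with addition. Let $f$ be a
linear functional on a weight space of $\U^+$, extended by zero to the other
weight spaces. We call $\ba$ the \emph{leading exponent} of $f$ if it is the
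greatest sequence with $f(e^{(\ba)})\neq0$.

\begin{lem}\label{lem-lead}
\begin{enumerate}
\item For $b\in\B$, the functional $(b^*,\cdot)$ has a leading exponent
$\ba$, and $(b^*,e^{(\ba)})=1$.
\item For $0\neq y\in\cP_n$, the functional $(y,\cdot)$ has a leading
exponent $\ba$, and $e^{(\ba)}=M_\kappa$ for a partition $\kappa$ of $n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply \eqref{eq-string} to $b$ with $i=0$, then to $b_0$ with $i=1$, and
so on. Every element of $\B$ other than $1$ lies in $e_0\U^+$ or $e_1\U^+$,
by Proposition \ref{prop-can} (2). So the process reaches $1$, and the
successive integers $n$ form the required sequence.

(2) Take $N\geq n$. Let $\mu$ be a partition of $n$ and $\mu'$ its
conjugate. We claim that $\Phi_\mu$ has leading exponent
\[
\ba_\mu=(\mu'_1,2\mu'_1,\mu'_2,2\mu'_2,\dots).
\]
The element $r_\mu(e^{(\ba)})$ is a linear combination of tensors
$e^{(\ba^1)}\otimes\cdots\otimes e^{(\ba^N)}$ with $\sum_j\ba^j=\ba$. If such
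a tensor contributes to \eqref{eq-Phi}, then each $\ba^j$ spells the word
$(e_0e_1e_1)^{\mu_j}$. This forces
$\ba^j\leq(1,2,\dots,1,2,0,0,\dots)$, with $\mu_j$ pairs $1,2$. Summing over
$j$ gives $\ba\leq\ba_\mu$. On the other hand $e^{(\ba_\mu)}=M_{\mu'}$, and
$z^\mu$ has coefficient $1$ in
$\Phi(M_{\mu'})=\sigma_{\mu'_1}\sigma_{\mu'_2}\cdots$. This proves the claim.

The functional $(y,\cdot)$ on $\U^+_{n\de}$ factors through $\pi$. By
Proposition \ref{prop-sym} (1), it is a nonzero linear combination of the
$\Phi_\mu$, where $\mu$ runs through the partitions of $n$. The $\ba_\mu$
are distinct, so its leading exponent is one of them.
\end{proof}

\begin{prop}\label{prop-sign}
Every $\bS_\la$ is positive.
\end{prop}
\begin{proof}
Write $\bS_\mu\in\epsilon_\mu b_\mu+v^{-1}L$ with $\epsilon_\mu=\pm1$ and
$b_\mu\in\B$. The $b_\mu$ are distinct by quasi-orthonormality.

By \eqref{eq-dual}, an element of $\U[s-1,s]$ has the same expansion in the
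two bases $\tau_{s-1}(\B^*)$ and $\tau_s(\B^*)$. So an element of $\cP$ has
the same expansion in all the $\tau_s(\B^*)$, and the basis vectors that
occur in it lie in $\cP$ (compare \cite{Ki}). The coefficient of $b_\la^*$
in $\bS_\la$ is $(\bS_\la,b_\la)\neq0$. Hence $b_\la^*\in\cP$.

Both parts of Lemma \ref{lem-lead} now apply to $b_\la^*$, and give a
partition $\kappa$ with $(b_\la^*,M_\kappa)=1$. We have
$\pi(M_\kappa)=P_\kappa=\sum_\mu K_{\mu\kappa}\bS_\mu$, where the Kostka
numbers $K_{\mu\kappa}$ are nonnegative integers \cite[I.6]{M}. Thus
\[
1=(b_\la^*,M_\kappa)=\sum_\mu K_{\mu\kappa}(b_\la^*,\bS_\mu)
\equiv\epsilon_\la K_{\la\kappa},
\]
and $\epsilon_\la=1$.
\end{proof}

The passage from $\bS_\la$ to the whole of $B$ is due to Lusztig
\cite[\S8]{L2}. We include the argument.

\begin{lem}\label{lem-pos}
Let $x\in\U_\Z^+\cap\ker\lr{i}$.
\begin{enumerate}
\item $x$ is positive if and only if $T_i(x)$ is.
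\item If $x$ is positive, so are $e_i^{(n)}x$ and $T_i(x)e_i^{(n)}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\B$ is quasi-orthonormal, an element of $\U^+_\Z$ is positive
exactly when one of its $\B^*$-coordinates is $\equiv1$ and the others are
$\equiv0$. Now use \eqref{eq-dual}.

(2) Let $x\in b_0+v^{-1}L$ with $b_0\in\B$. Then $(x,b_0)\neq0$, so
$b_0\notin e_i\U^+$. By \eqref{eq-string}, one $\B$-coordinate of
$e_i^{(n)}x$ is $\equiv1$. By Lemma \ref{lem-one},
$(e_i^{(n)}x,e_i^{(n)}x)\equiv1$. So $e_i^{(n)}x$ is positive by Lemma
\ref{lem-squares}. The same argument on the right applies to the positive
element $T_i(x)$ of $\ker r_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
Let $s\leq0\leq t$ and let $y\in\U[s,t]$ be positive. By Lemma
\ref{lem-pos} (1), $\tau_j^{-1}(y)$ is positive for $s\leq j\leq t$. If
$t>0$, then $\tau_{t-1}^{-1}(X_t^{(n)}y)$ is positive by Lemma
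\ref{lem-pos} (2). Using (1) again, we see that $X_t^{(n)}y$ is a positive
element of $\U[s,t-1]$. Likewise, if $s<0$, then $yY_{s+1}^{(n)}$ is a
positive element of $\U[s+1,t]$.

Start from $\bS_\la\in\U[-m,m]$ with $m$ large, and shrink the interval to
$[0,0]$. This shows that every element of $B$ is positive. The resulting
map $B\to\B$ is injective by Proposition \ref{prop-ortho}. It preserves
weights, so it is bijective. Finally, $B$ is a $\Z[v^{-1}]$-basis of $L$ by
Lemma \ref{lem-squares}.
\end{proof}

\appendix
\section{Convexity}

For $1\leq s\leq t\leq\infty$, let $\U_>(s,t)$ be the span of the
$\E_{\bc_+}$ that involve only the $X_j$ with $s\leq j\leq t$. For
$-\infty\leq s\leq t\leq0$, define $\U_<(s,t)$ in the same way from the
$\E_{\bc_-}$ and the $Y_j$. Put $\cP(n)=\Q(v)[P_1,\dots,P_n]$.

\begin{prop}
The following are subalgebras of $\U^+$:
\begin{enumerate}
\item $\U_>(s,\infty)\,\cP\,\U_<(-\infty,t)$;
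\item $\U_>(s,t)$ and $\U_<(s,t)$;
\item $\U_>(s,\infty)\,\cP(n)$ and $\cP(n)\,\U_<(-\infty,t)$.
\end{enumerate}
Each is spanned by a subset of the basis in Theorem \ref{thm-2}, and the
$\Zv$-span of that subset is a subalgebra of $\U^+_\Z$.
\end{prop}
\begin{proof}
(1) This space is $\U[t,s-1]$, by Proposition \ref{prop-dec} (2).

(2) We may assume that $s,t$ are finite. We claim, as in
\cite[Prop.~2.3]{BCP}, that
\begin{align*}
\U_>(s,t)&=\U[0,s-1]\cap\tau_t(\U^-\U^0),\\
\U_<(s,t)&=\U[t,0]\cap\tau_{s-1}(\U^-\U^0).
\end{align*}
The inclusions $\subset$ follow from Proposition \ref{prop-braid} (1) and
$T_i^{\pm1}(e_i)\in f_i\U^0$. Conversely, by Lemma \ref{lem-step}, an element
of $\U[0,s-1]$ is a sum $\sum\E_{\bc_+}y_{\bc_+}$ with
$\E_{\bc_+}\in\U_>(s,t)$ and $y_{\bc_+}\in\tau_t(\U^+)$. By the triangular
decomposition, it lies in $\tau_t(\U^-\U^0)$ only if all $y_{\bc_+}$ are
scalars. The second equality is proved in the same way.

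(3) Let $y\in\cP_k$ and $j\geq s$. Then $yX_j\in\U[-m,j-1]$ for all
$m\geq0$. So $yX_j=\sum\E_{\bc_+}y_{\bc_+}$ with
$\E_{\bc_+}\in\U_>(j,\infty)$ and homogeneous $y_{\bc_+}\in\cP$. Each
$\E_{\bc_+}$ that occurs has the same height as $X_j$. By \eqref{eq-wt},
$|\E_{\bc_+}|-|X_j|$ is then a nonnegative multiple of $\de$, so
$y_{\bc_+}\in\cP_l$ with $l\leq k$.

Put $W=\cP_0+\cdots+\cP_n$. The algebra $\U_>(s,\infty)$ is generated by the
$X_j$ with $j\geq s$, so $W\,\U_>(s,\infty)\subset\U_>(s,\infty)W$. As $W$
generates $\cP(n)$, the first space in (3) is a subalgebra. For the second,
argue in the same way with $Y_jy$.

The last assertion follows by intersecting with $\U_\Z^+$.
\end{proof}

\end{document}
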